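\documentclass[12pt]{amsart}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{introthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Ab}{\overline{A}}
\newcommand{\ltens}{\otimes^{\mathbf{L}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\GP}{GP}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\pdim}{p.dim}

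\title{Noetherian Calabi--Yau algebras as noncommutative resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an indecomposable Noetherian Calabi--Yau algebra $A$ is a noncommutative resolution of each of its non-zero idempotent subalgebras. That is, $eAe$ is Iwanaga--Gorenstein, $eA$ is a Gorenstein projective module over it, and $A$ is the endomorphism algebra of this module. This was known when $A/AeA$ is finite dimensional, and when $A$ is module-finite. We then prove the noncommutative Bondal--Orlov conjecture for these resolutions in dimension at most three: two such algebras are derived equivalent if they share a non-zero idempotent subalgebra, or if they are equivalent orders. We assume no grading, no polynomial identity, and no Auslander or Cohen--Macaulay condition.
\end{abstract}
\maketitle

\section{Introduction}

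A noncommutative crepant resolution of a normal Gorenstein domain $R$, in the sense of Van den Bergh \cite{VdB04}, is an algebra $\End_R(M)$ of finite global dimension, where $M$ is a non-zero reflexive module and $\End_R(M)$ is maximal Cohen--Macaulay. The basic example is the skew group algebra $\mathbb{C}[x_1,\dotsc,x_d]\rtimes G$ of a finite subgroup $G\subset\mathrm{SL}_d(\mathbb{C})$. This algebra is Calabi--Yau, and the invariant ring that it resolves is its idempotent subalgebra at the trivial representation.

The example suggests reversing the construction. One starts from a Calabi--Yau algebra $A$ and an idempotent $e$, and asks whether $B=eAe$ is Gorenstein and is resolved by $A$. Amiot--Iyama--Reiten \cite{AIR} proved that this is so if $A$ is Noetherian and $A/AeA$ is finite dimensional, which corresponds to $B$ being an isolated singularity. Pressland \cite{Pr} extended their theorem to internally Calabi--Yau algebras, keeping the same finiteness condition. Hanihara--Nakajima \cite[Prop.~3.2]{HN} have recently treated non-isolated singularities, for algebras that are module-finite over a finitely generated commutative algebra.

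There is also a question of uniqueness. Following Bondal--Orlov \cite{BO}, Van den Bergh conjectured that all crepant resolutions of $R$, commutative or not, are derived equivalent. For noncommutative resolutions in dimension at most three, this was proved by Iyama--Reiten \cite{IR}, and over Cohen--Macaulay rings by Iyama--Wemyss \cite{IW}. Their proofs use depth and localisation over the centre. When the centre is small, the known results replace these tools by further hypotheses. Qin--Wang--Zhang \cite{QWZ} assume that the resolutions are Auslander regular, and Cohen--Macaulay for a suitable dimension function, while Li--Shen--Wu \cite{LSW} work with graded isolated singularities.

Our aim is to answer both questions for arbitrary Noetherian Calabi--Yau algebras, the second in dimension at most three. The main tool is that a bimodule over such algebras, finitely generated on each side, has isomorphic left and right derived duals. We prove this in Section~\ref{s:duals}. In Section~\ref{s:ideals} we apply it to the quotient of $A$ by an ideal, and obtain a substitute for localisation at primes of height zero and one.

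In Section~\ref{s:corners} we answer the first question.

\begin{introthm}[Theorem~\ref{corner}]
Let $A$ be an indecomposable Noetherian $d$-Calabi--Yau algebra, let $e\in A$ be any non-zero idempotent, and write $B=eAe$. Then
\begin{itemize}
\item[(i)]$B$ is Iwanaga--Gorenstein, of Gorenstein dimension at most $d$,
\item[(ii)]$eA$ is a Gorenstein projective $B$-module, and
\item[(iii)]the natural map $A\to\End_B(eA)^{\op}$ is an isomorphism.
\end{itemize}
\end{introthm}

We also determine exactly when $eA$ is cluster-tilting, and show that $B$ has finite global dimension only if it is Morita equivalent to $A$ via $eA$. Section~\ref{s:derived} is devoted to the second question.

\begin{introthm}[Corollaries~\ref{sharedcorner} and \ref{orders}]
Let $A$ and $A'$ be indecomposable Noetherian Calabi--Yau algebras, with $A$ of dimension $d\leq3$. Suppose either that
\begin{itemize}
\item[(i)]$eAe\cong e'A'e'$ for some non-zero idempotents $e\in A$ and $e'\in A'$, or
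\item[(ii)]$A$ and $A'$ are equivalent orders in a simple Artinian algebra.
\end{itemize}
Then $A'$ also has dimension $d$, and is derived equivalent to $A$. If $d\leq2$, the two algebras are Morita equivalent.
\end{introthm}

We do not settle the uniqueness question in dimension four or more, where we obtain only a sufficient condition (Theorem~\ref{tilting}). The resolutions in \cite{QWZ} and \cite{LSW} need not be Calabi--Yau, so those results are not special cases of ours.

\section*{Notation and conventions}

All algebras are unital algebras over a field $\KK$, which acts centrally on bimodules, and $\otimes$ means $\otimes_\KK$. Modules are left modules by default. An algebra is Noetherian if it is so on both sides, and indecomposable if it is non-zero and its only central idempotents are $0$ and $1$. We write $A^\varepsilon=A\otimes A^{\op}$, and $\D(A,A')$ for the derived category of $A$-$A'$-bimodules. A complex lies in $\D^{\geq m}$ if it has no cohomology in degrees less than $m$.

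A Noetherian algebra $B$ is Iwanaga--Gorenstein if it has finite injective dimension on both sides. In this case $\GP(B)$ denotes the category of Gorenstein projective modules, which are the finitely generated $X$ with $\Ext^i_B(X,B)=0$ for all $i>0$. The functor $\Hom_B(-,B)$ is an exact duality from $\GP(B)$ to $\GP(B^{\op})$ \cite[Prop.~1.3]{AIR}.

We use two standard facts about a finitely generated module $X$ over a prime Noetherian ring \cite[Ch.~3]{MR}. The dual of $X$ is zero if and only if $X$ is torsion, and the dual of $X$ is reflexive.

\section{Duality for bimodules}
\label{s:duals}

Write $\Omega_A=\RHom_{A^\varepsilon}(A,A\otimes A)$. Here homomorphisms are taken for the outer action on $A\otimes A$, and the inner action makes $\Omega_A$ an object of $\D(A,A)$.

\begin{defn}[\cite{Gi}, {\cite[Defn.~2.1]{AIR}}]
An algebra $A$ is \emph{$d$-Calabi--Yau} if it is perfect as an $A^\varepsilon$-module and $\Omega_A\cong A[-d]$ in $\D(A,A)$.
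\end{defn}

The definition is left-right symmetric. It forces $\pdim_{A^\varepsilon}A\leq d$, so $A$ has global dimension at most $d$ on each side. If $A$ is also Noetherian, then all finitely generated $A$-modules are perfect.

\begin{defn}
An object $X\in\D(A,A')$ is \emph{biperfect} if it is perfect both over $A$ and over $A'^{\op}$. Its \emph{left dual} and \emph{right dual} are the objects
\[X^\ell=\RHom_A(X,A),\qquad X^r=\RHom_{A'^{\op}}(X,A')\]
of $\D(A',A)$.
\end{defn}

The next lemma is of a kind familiar from the theory of rigid dualising complexes \cite{VdB97,YZ}. We give a proof, since we need its naturality.

\begin{lem}
\label{twoduals}
Let $A$ and $A'$ be Calabi--Yau of dimensions $d$ and $d'$. For biperfect $X\in\D(A,A')$, there is an isomorphism
\[X^\ell[d]\cong X^r[d']\]
in $\D(A',A)$, natural in $X$. In particular, both duals are biperfect.
\end{lem}
\begin{proof}
Put $N(X)=\RHom_{A\otimes A'^{\op}}(X,A\otimes A')$, using the outer action on $A\otimes A'$. The inner action makes this an object of $\D(A',A)$.

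Represent $X$ by a homotopically projective complex of bimodules. Since $\KK$ is a field, this complex is also homotopically projective on each side. Let $P\to A$ be a bounded resolution by finitely generated projective $A^\varepsilon$-modules. Then $P\otimes_AX$ is a homotopically projective resolution of $X$. Writing $g(p)=\sum g'\otimes g''$, we define a map of complexes of $A'$-$A$-bimodules
\[\Hom_{A'^{\op}}(X,A')\otimes_A\Hom_{A^\varepsilon}(P,A\otimes A)\longrightarrow\Hom_{A\otimes A'^{\op}}(P\otimes_AX,A\otimes A')\]
by sending $f\otimes g$ to the map $p\otimes x\mapsto\sum g'\otimes f(g''x)$, with the usual Koszul signs.

If $P$ is replaced by $A\otimes A$, this is the natural map
\[A\otimes\Hom_{A'^{\op}}(X,A')\to\Hom_{A'^{\op}}(X,A\otimes A'),\]
which is a quasi-isomorphism because $X$ is perfect over $A'^{\op}$. Passing to summands and cones, our map is a quasi-isomorphism for $P$ itself. Thus
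\[N(X)\cong X^r\ltens_A\Omega_A\cong X^r[-d],\]
naturally in $X$. Exchanging the two sides gives $N(X)\cong X^\ell[-d']$, and the isomorphism follows. For the last statement, $X^\ell$ is perfect over $A^{\op}$ and $X^r$ is perfect over $A'$.
\end{proof}

\begin{cor}
\label{selfdual}
Let $A$ and $A'$ be $d$-Calabi--Yau, let $X\in\D(A,A')$ be biperfect, and put $Y=\RHom_A(X,X)\in\D(A',A')$. Then $Y^\ell\cong Y$.
\end{cor}
\begin{proof}
We have $Y\cong X^\ell\ltens_AX\cong X^r\ltens_AX$. By adjunction, and biduality for perfect complexes over $A'^{\op}$,
\[Y^\ell\cong\RHom_A(X,\RHom_{A'}(X^r,A'))\cong\RHom_A(X,X).\qedhere\]
\end{proof}

\section{Ideals of Calabi--Yau algebras}
\label{s:ideals}

In this section $A$ is a Noetherian Calabi--Yau algebra, $I$ is a two-sided ideal, and $\pi\colon A\to\Ab=A/I$ is the projection. The bimodule $\Ab$ is biperfect. We put
\[D=\RHom_A(\Ab,A),\qquad Y=\RHom_A(\Ab,\Ab).\]
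Applying $\pi$ in the first argument gives a map $\iota\colon D\to A$, and applying it in the second gives $\pi_*\colon D\to Y$.

\begin{lem}
\label{trace}
There is a morphism $t\colon Y\to A$ in $\D(A,A)$ with $t\circ\pi_*=\iota$.
\end{lem}
\begin{proof}
Let $\theta_X\colon X^\ell\to X^r$ be the isomorphism of Lemma~\ref{twoduals}. Then $\theta_A$ is an automorphism of the bimodule $A$, and naturality gives $\theta_A\circ\iota=\pi^r\circ\theta_{\Ab}$.

Since $\Ab$ is a perfect left module, we may identify $Y$ with $D\ltens_A\Ab$, and $\pi_*$ with $1\otimes\pi$. The right dual has an evaluation map $\mathrm{ev}\colon\Ab^{\,r}\ltens_A\Ab\to A$, and $\mathrm{ev}\circ(1\otimes\pi)=\pi^r$. So we may take $t=\theta_A^{-1}\circ\mathrm{ev}\circ(\theta_{\Ab}\otimes1)$.
\end{proof}

The following proposition says that $A$ is a maximal order. Stafford \cite{St} proved such a statement for Auslander regular, Cohen--Macaulay rings whose finitely generated projective modules are stably free.

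\begin{prop}
\label{maxorder}
Suppose that $A$ is indecomposable and $I\neq0$. Then
\begin{itemize}
\item[(i)]$\Hom_A(\Ab,A)=0$, so that $A$ is prime, and
\item[(ii)]every endomorphism of the left module $I$ is right multiplication by an element of $A$.
\end{itemize}
\end{prop}
\begin{proof}
(i) We have $\HH^0(D)=K:=\{a\in A:Ia=0\}$ and $\HH^0(Y)=\Ab$. The bimodule map $\HH^0(t)\colon\Ab\to A$ sends $1$ to a central element $z\in K$. For $a\in K$, Lemma~\ref{trace} gives $a=\HH^0(t)(\pi(a))=az$. Taking $a=z$ shows that $z$ is idempotent, and $z\neq1$ because $Iz=0$. Hence $z=0$ and $K=0$. As $I$ was any non-zero ideal, $A$ is prime.

(ii) Put $I^*=\Hom_A(I,A)$. By (i), the triangle
\begin{equation}
\label{idealtriangle}
\RHom_A(I,A)[-1]\longrightarrow D\xrightarrow{\ \iota\ }A\longrightarrow\RHom_A(I,A)
\end{equation}
gives an exact sequence of bimodules $0\to A\to I^*\to\HH^1(D)\to0$. Let $E$ be the kernel of $\HH^1(\pi_*)$. If $f\in I^*$ satisfies $f(I)\subseteq I$, then $\pi f=0$, so the class of $f$ lies in $E$. It therefore suffices to prove that $E=0$.

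Since $\HH^0(D)=0$, the inclusion of $E$ defines a morphism $j\colon E[-1]\to D$. The composite $\pi_*j$ is zero on $\HH^1$, so it factors through $\tau^{\leq0}Y=\Ab$. The restriction of $t$ to this truncation is $\HH^0(t)$, which we have seen is zero. Thus $\iota j=t\pi_*j=0$.

By \eqref{idealtriangle}, $j$ lifts to $\RHom_A(I,A)[-1]$. Taking cohomology, $E$ embeds in $I^*$ as a sub-bimodule. Now $IE=0$, because the left action on $\HH^1(D)$ comes from the right action on $\Ab$. If $f\in I^*$ satisfies $If=0$, then $I\cdot f(I)=f(I^2)=0$, and so $f=0$ by (i). Hence $E=0$.
\end{proof}

\begin{cor}
\label{gradetwo}
If $A$ is indecomposable and $0\neq I=I^2$, then $\Ext^i_A(\Ab,A)=0$ for $i=0,1$.
\end{cor}
\begin{proof}
Any homomorphism $f\colon I\to A$ has $f(I)=I\cdot f(I)\subseteq I$, and so extends to $A$ by Proposition~\ref{maxorder}(ii). This gives the case $i=1$, and the case $i=0$ is part (i) of the same proposition.
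\end{proof}

\section{From idempotents to noncommutative resolutions}
\label{s:corners}

Let $A$ be an indecomposable Noetherian $d$-Calabi--Yau algebra and $e\neq0$ an idempotent. Write $B=eAe$ and $\Ab=A/AeA$, and let
\[g=\inf\{i:\Ext^i_A(\Ab,A)\neq0\}.\]
If $\Ab=0$ then $g=\infty$. Otherwise $\Ab$ is a non-zero perfect module, so $g\leq d$. In either case $g\geq2$, by Corollary~\ref{gradetwo}.

\begin{thm}[cf.~{\cite[Thm.~2.3]{AIR}}]
\label{corner}
With this notation,
\begin{itemize}
\item[(i)]$B$ is Iwanaga--Gorenstein, of Gorenstein dimension at most $d$,
\item[(ii)]$eA\in\GP(B)$, and $\Hom_B(eA,B)\cong Ae$,
\item[(iii)]right multiplication is an isomorphism $A\to\End_B(eA)^{\op}$, and
\item[(iv)]$\Ext^i_B(eA,eA)=0$ for $0<i<g-1$, while $\Ext^{g-1}_B(eA,eA)\neq0$ if $g<\infty$.
\end{itemize}
\end{thm}

The deduction of such statements from the vanishing of extension groups follows \cite{AIR}, and its adaptation in \cite[\S4]{Pr}. In those papers the vanishing comes from Serre duality for finite dimensional modules. We use the following lemma instead.

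\begin{lem}
\label{vanishing}
For every $\Ab$-module $X$, we have $\RHom_A(X,Ae)=0$ and $\RHom_A(X,A)\in\D^{\geq g}$.
\end{lem}
\begin{proof}
For any $A$-module $N$, adjunction gives
\[\RHom_A(X,N)\cong\RHom_{\Ab}(X,\RHom_A(\Ab,N)),\]
so it is enough to treat $X=\Ab$. The second claim is then the definition of $g$. For the first, Lemma~\ref{twoduals} gives
\[\Ext^i_A(\Ab,Ae)=\Ext^i_A(\Ab,A)e\cong\Ext^i_{A^{\op}}(\Ab,A)e.\]
On the last group, $e$ acts through left multiplication on $\Ab$, which is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{corner}]
The map $L\mapsto AL$ embeds the lattice of $B$-submodules of $eA$ into the lattice of left ideals of $A$, since $eAL=L$. So $eA$ is a Noetherian $B$-module, as is its summand $B$. By symmetry, $B$ is a Noetherian algebra.

Complete the multiplication map to a triangle
\[Ae\ltens_BeA\longrightarrow A\longrightarrow Z\longrightarrow(Ae\ltens_BeA)[1]\]
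in $\D(A,A)$. Then $eZ=0$, so the cohomology of $Z$ consists of $\Ab$-modules. It lies in non-positive degrees, and $\HH^0(Z)=\Ab$. For an $A$-module $N$, applying $\RHom_A(-,N)$ yields a triangle
\begin{equation}
\label{cornertriangle}
\RHom_A(Z,N)\longrightarrow N\longrightarrow\RHom_B(eA,eN)\longrightarrow\RHom_A(Z,N)[1].
\end{equation}
Its first term is computed by the first quadrant spectral sequence
\[\Ext^p_A(\HH^{-q}(Z),N)\Longrightarrow\HH^{p+q}(\RHom_A(Z,N)).\]

Take $N=Ae$. By Lemma~\ref{vanishing} the first term of \eqref{cornertriangle} is zero, so $\RHom_B(eA,B)\cong Ae$ in $\D(A,B)$. This proves (ii), once we know (i).

Every $B$-module has the form $eM$ for an $A$-module $M$, and
\[\RHom_B(eM,B)\cong\RHom_A(M,\RHom_B(eA,B))\cong\RHom_A(M,Ae).\]
The right-hand side has no cohomology above degree $d$. Thus $B$ has injective dimension at most $d$ on the left, and the same argument for $A^{\op}$ completes the proof of (i).

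Finally take $N=A$. By Lemma~\ref{vanishing}, $\RHom_A(Z,A)\in\D^{\geq g}$, and if $g<\infty$ then its cohomology in degree $g$ is $\Ext^g_A(\Ab,A)\neq0$. Since $g\geq2$, the long exact sequence of \eqref{cornertriangle} gives (iii) and (iv).
\end{proof}

\begin{cor}
The algebra $B$ has finite global dimension if and only if $AeA=A$.
\end{cor}
\begin{proof}
If $AeA=A$, then $B$ is Morita equivalent to $A$. Conversely, if $B$ has finite global dimension, then the Gorenstein projective module $eA$ is projective. Theorem~\ref{corner}(iv) now forces $g=\infty$.
\end{proof}

For $d\geq2$, an object $M\in\GP(B)$ is $(d-1)$-cluster-tilting if $\add M$ is functorially finite, and is equal to both its left and its right orthogonal in $\GP(B)$ with respect to $\Ext^i_B$ for $0<i<d-1$.

\begin{cor}
\label{ct}
Let $d\geq2$. Then $eA$ is $(d-1)$-cluster-tilting in $\GP(B)$ if and only if $g\geq d$.
\end{cor}
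\begin{proof}
By Theorem~\ref{corner}(iv), we have $g\geq d$ if and only if $\Ext^i_B(eA,eA)=0$ for $0<i<d-1$. It remains to check the other conditions, which we do as in \cite{AIR}.

Each $X\in\GP(B)$ is both a submodule and a quotient of a finitely generated free module. So $\Hom_B(eA,X)$ and $\Hom_B(X,eA)$ are finitely generated over the Noetherian algebra $A$, and $\add(eA)$ is functorially finite.

Suppose that $\Ext^i_B(X,eA)=0$ for $0<i<d-1$, and let $P_\bullet\to X$ be a resolution by finitely generated projectives. The exact sequence
\[0\to\Hom_B(X,eA)\to\Hom_B(P_0,eA)\to\dotsb\to\Hom_B(P_{d-1},eA)\]
shows that $\Hom_B(X,eA)$ is a $d$-th syzygy over $A^{\op}$, and so is projective. Hence $\Hom_B(X,B)=\Hom_B(X,eA)e$ lies in $\add(Ae)$, and dualising gives $X\in\add(eA)$. The other orthogonality condition is this one for $A^{\op}$, transported by $\Hom_B(-,B)$.
\end{proof}

\begin{eg}
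Let $\KK=\mathbb{C}$, and let $\Pi$ be the deformed preprojective algebra of type $\widetilde{\mathsf{A}}_2$ with parameter $(1,0,0)$. This algebra is Noetherian and prime with centre $\mathbb{C}$ \cite{CBH}, and is $2$-Calabi--Yau \cite{CBK}. Take $A=\Pi[x]$, which is $3$-Calabi--Yau and not finite over its centre, and let $e$ be the vertex with parameter $1$. Then $\Ab$ is a polynomial ring over the preprojective algebra of type $\mathsf{A}_2$, and so is infinite dimensional. Theorem~\ref{corner} applies, although $(A,e)$ satisfies the hypotheses of neither \cite{AIR} nor \cite{HN}. Here $g=2$, so $eA$ is not $2$-cluster-tilting.
\end{eg}

\begin{rem}
Theorem~\ref{corner} fails for twisted Calabi--Yau algebras. Let $e$ be the idempotent of the trivial representation. For $\mathbb{C}[x,y]\rtimes\mathbb{Z}/3$, with the group acting by scalars, $B$ is the third Veronese subring, which is not Gorenstein. For $\mathbb{C}[x]\rtimes\mathbb{Z}/2$, with the sign action, $\End_B(eA)$ is a matrix algebra over $\mathbb{C}[x^2]$, and strictly contains $A$.
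\end{rem}

\section{Derived equivalence of noncommutative resolutions}
\label{s:derived}

An $A$-module $T$ is tilting if it is perfect, $\Ext^i_A(T,T)=0$ for all $i>0$, and $A\in\thick T$. In this case $A$ is derived equivalent to $\End_A(T)^{\op}$ \cite{Ri}. Both cases of our second theorem reduce to the following statement. For module-finite algebras of dimension three it goes back to Iyama--Reiten \cite{IR}.

\begin{thm}
\label{tilting}
Let $A$ and $A'$ be indecomposable Noetherian Calabi--Yau algebras, of dimensions $d$ and $d'$. Let $T$ be an $A$-$A'$-bimodule, finitely generated on each side, such that $T$ is reflexive over $A$ and $A'\to\End_A(T)^{\op}$ is an isomorphism. Then
\begin{itemize}
\item[(i)]$d=d'$,
\item[(ii)]if $\pdim_AT\leq1$, then $T$ is a tilting $A$-module, and
\item[(iii)]$T$ is tilting whenever $d\leq3$, and is a progenerator whenever $d\leq2$.
\end{itemize}
\end{thm}
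\begin{proof}
Both algebras are prime by Proposition~\ref{maxorder}, and $T$ is non-zero and biperfect.

(i) We have $\HH^0(T^\ell)\neq0$, since $T$ is reflexive. If $t_1,\dotsc,t_n$ generate $T$ over $A$, then $a\mapsto(t_1a,\dotsc,t_na)$ embeds $A'$ in $T^n$. So $T$ is not torsion over $A'$, and $\HH^0(T^r)\neq0$. Comparing the lowest non-zero cohomology on the two sides of Lemma~\ref{twoduals} gives $d=d'$.

(ii) Choose a resolution $0\to P_1\to P_0\to T\to0$ by finitely generated projective $A$-modules, and put
\[E=\Ext^1_A(T,A),\qquad W=\Ext^1_A(T,T)\cong E\otimes_AT,\qquad V=\Tor^A_1(E,T).\]
We first show that $W=0$.

The $A'$-$A$-bimodule $E=\HH^1(T^\ell)$ is finitely generated on each side, by Lemma~\ref{twoduals}. As a right $A$-module it is the Auslander transpose of $T$. Since $T$ is reflexive, $\Ext^i_{A^{\op}}(E,A)=0$ for $i=1,2$. The same holds for $i=0$, because $P_1\to P_0$ is injective. So $E^r\in\D^{\geq3}$, and hence $E^\ell=\RHom_{A'}(E,A')\in\D^{\geq3}$ by Lemma~\ref{twoduals}. It follows that
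\[\RHom_{A'}(E\ltens_AT,A')\cong\RHom_A(T,E^\ell)\in\D^{\geq3}.\]
Applying $\RHom_{A'}(-,A')$ to the triangle $V[1]\to E\ltens_AT\to W\to V[2]$, we obtain
\[\Ext^i_{A'}(W,A')\cong\Ext^{i-2}_{A'}(V,A')\quad\text{for }i\leq2.\]
The left $A'$-module $E$ has zero dual, so it is torsion. The same is then true of $V\subseteq E\otimes_AP_1$, and so $\Hom_{A'}(V,A')=0$. We conclude that $W^\ell\in\D^{\geq3}$.

Now let $Y=\RHom_A(T,T)$. There is a triangle $A'\to Y\to W[-1]\to A'[1]$, whose left dual is
\[W^\ell[1]\longrightarrow Y^\ell\longrightarrow A'\longrightarrow W^\ell[2].\]
As $W^\ell[1]\in\D^{\geq2}$, this gives $\HH^1(Y^\ell)=0$. But $Y^\ell\cong Y$ by Corollary~\ref{selfdual}, so $W=\HH^1(Y)=0$.

It remains to show that $A\in\thick T$, for which we adapt an argument of Bridgeland \cite{Br}. Complete the evaluation map to a triangle of biperfect complexes
\begin{equation}
\label{evtriangle}
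U\longrightarrow A\longrightarrow C\longrightarrow U[1],\qquad U=T\ltens_{A'}T^\ell.
\end{equation}
We have proved that the unit $A'\to T^\ell\ltens_AT$ is an isomorphism, so
\[\RHom_A(T,C)\cong T^\ell\ltens_AC=0.\]
In particular, $U\neq0$. Using Lemma~\ref{twoduals} for $C$, and the isomorphism $(T^\ell)^r\cong T$, we also have
\[\RHom_A(C,T)\cong C^\ell\ltens_AT\cong C^r\ltens_A(T^\ell)^r\cong(T^\ell\ltens_AC)^r=0.\]
Since $T^\ell$ is perfect over $A'$, the underlying complex of left modules of $U$ lies in $\thick T$. So there are no morphisms of any degree between $U$ and $C$, in either direction, in the derived category of $A$. Therefore \eqref{evtriangle} splits, and $A^{\op}=\End_A(A)$ is the product of the endomorphism algebras of $U$ and $C$. As $A$ is indecomposable, $C=0$ and $A\cong U\in\thick T$.

(iii) A reflexive module is a second syzygy, so $\pdim_AT\leq\max\{0,d-2\}$. Now apply (ii), noting that a projective tilting module is a progenerator.
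\end{proof}

\begin{cor}
\label{sharedcorner}
Let $A$ and $A'$ be indecomposable Noetherian Calabi--Yau algebras, with $A$ of dimension $d\leq3$. Suppose that $eAe\cong e'A'e'$ for non-zero idempotents $e$ and $e'$, and call this algebra $B$. Then $A'$ has dimension $d$, and
\[T=\Hom_B(eA,e'A')\]
is a tilting $A$-module with $\End_A(T)^{\op}\cong A'$. It is a progenerator if $d\leq2$.
\end{cor}
\begin{proof}
We check the hypotheses of Theorem~\ref{tilting}. By Theorem~\ref{corner}, $e'A'\in\GP(B)$, so there is an exact sequence $0\to e'A'\to B^m\to B^n$. Applying $\Hom_B(eA,-)$ and using Theorem~\ref{corner}(ii) gives an exact sequence
\[0\to T\to(Ae)^m\to(Ae)^n.\]
Thus $T$ is the dual of a finitely generated right $A$-module, and so is finitely generated and reflexive over $A$. A surjection $B^s\to eA$ embeds $T$ in $(e'A')^s$, so $T$ is also finitely generated over $A'$. Finally, $eA\otimes_AT=eT\cong e'A'$, so by adjunction and Theorem~\ref{corner}(iii) for $A'$,
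\[\End_A(T)\cong\Hom_B(eA\otimes_AT,e'A')\cong\End_B(e'A')\cong A'^{\op}.\qedhere\]
\end{proof}

Two orders $A$ and $A'$ in a simple Artinian algebra $Q$ are equivalent if $a_1Aa_2\subseteq A'$ and $b_1A'b_2\subseteq A$ for some units $a_1,a_2,b_1,b_2\in Q$ \cite[\S3.1]{MR}.

\begin{cor}
\label{orders}
Let $A$ and $A'$ be Noetherian Calabi--Yau algebras that are equivalent orders in $Q$, with $A$ of dimension $d\leq3$. Then $A'$ has dimension $d$ and is derived equivalent to $A$. If $d\leq2$, it is Morita equivalent to $A$.
\end{cor}
\begin{proof}
Choose regular elements $s,t\in A$ such that $a_2a_1s\in A$ and $ta_2b_1^{-1}\in A$. The unit $c=a_2a_1sta_2$ then lies in $a_2A'\cap Ab_1$. Hence the bimodule $T_0=AcA'$ satisfies $a_1T_0\subseteq A'$ and $T_0b_2\subseteq A$, and so is finitely generated on each side.

Let $T$ be the double dual of $T_0$ over $A$, viewed as a sub-bimodule of $Q$ containing $T_0$. It is reflexive over $A$, and two applications of Lemma~\ref{twoduals} show that it is finitely generated on each side. We have
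\[\End_A(T)^{\op}=O:=\{q\in Q:Tq\subseteq T\}\supseteq A',\]
and by Theorem~\ref{tilting} it suffices to prove that $O=A'$.

Since $cO\subseteq T$, the right $A'$-module $O$ is finitely generated. So the ideal $J=\{x\in A':xO\subseteq A'\}$ of $A'$ contains a regular element. Each $q\in O$ satisfies $Jq\subseteq J$. By Proposition~\ref{maxorder}(ii), right multiplication by $q$ agrees on $J$ with right multiplication by some $a\in A'$. As $J$ contains a unit of $Q$, we have $q=a$.
\end{proof}

\begin{rem}
The assumption $d\leq3$ is used only to bound $\pdim_AT$. For $d=4$ this projective dimension can be $2$. Corollary~\ref{selfdual} still applies, but we are not able to deduce from it that $\Ext^2_A(T,T)=0$. We do not know whether Corollary~\ref{sharedcorner}, with some other choice of tilting complex, holds in this dimension.
\end{rem}

\begin{thebibliography}{VdB04}

\bibitem[AIR]{AIR}C.~Amiot, O.~Iyama and I.~Reiten, \emph{Stable categories of Cohen--Macaulay modules and cluster categories}, Amer. J. Math. \textbf{137} (2015).

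\bibitem[BO]{BO}A.~Bondal and D.~Orlov, \emph{Derived categories of coherent sheaves}, Proceedings of the ICM (Beijing, 2002), Vol.~II.

\bibitem[Br]{Br}T.~Bridgeland, \emph{Equivalences of triangulated categories and Fourier--Mukai transforms}, Bull. London Math. Soc. \textbf{31} (1999).

\bibitem[CBH]{CBH}W.~Crawley-Boevey and M.~P.~Holland, \emph{Noncommutative deformations of Kleinian singularities}, Duke Math. J. \textbf{92} (1998).

\bibitem[CBK]{CBK}W.~Crawley-Boevey and Y.~Kimura, \emph{On deformed preprojective algebras}, J. Pure Appl. Algebra \textbf{226} (2022).

\bibitem[Gi]{Gi}V.~Ginzburg, \emph{Calabi--Yau algebras}, arXiv:math/0612139.

\bibitem[HN]{HN}N.~Hanihara and Y.~Nakajima, \emph{Non-commutative crepant resolutions via higher rank vector bundles}, arXiv:2611.35649.

\bibitem[IR]{IR}O.~Iyama and I.~Reiten, \emph{Fomin--Zelevinsky mutation and tilting modules over Calabi--Yau algebras}, Amer. J. Math. \textbf{130} (2008).

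\bibitem[IW]{IW}O.~Iyama and M.~Wemyss, \emph{On the noncommutative Bondal--Orlov conjecture}, J. Reine Angew. Math. \textbf{683} (2013).

\bibitem[LSW]{LSW}H.~Li, M.~Shen and Q.~Wu, \emph{Noncommutative resolutions of AS-Gorenstein isolated singularities}, preprint.

\bibitem[MR]{MR}J.~C.~McConnell and J.~C.~Robson, \emph{Noncommutative Noetherian rings}, Grad. Stud. Math. 30, Amer. Math. Soc., 2001.

\bibitem[Pr]{Pr}M.~Pressland, \emph{Internally Calabi--Yau algebras and cluster-tilting objects}, Math. Z. \textbf{287} (2017).

\bibitem[QWZ]{QWZ}X.-S.~Qin, Y.-H.~Wang and J.~J.~Zhang, \emph{Noncommutative quasi-resolutions}, J. Algebra \textbf{536} (2019).

\bibitem[Ri]{Ri}J.~Rickard, \emph{Morita theory for derived categories}, J. London Math. Soc. \textbf{39} (1989).

\bibitem[St]{St}J.~T.~Stafford, \emph{Auslander-regular algebras and maximal orders}, J. London Math. Soc. \textbf{50} (1994).

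\bibitem[VdB97]{VdB97}M.~Van den Bergh, \emph{Existence theorems for dualizing complexes over non-commutative graded and filtered rings}, J. Algebra \textbf{195} (1997).

\bibitem[VdB04]{VdB04}M.~Van den Bergh, \emph{Non-commutative crepant resolutions}, The legacy of Niels Henrik Abel, Springer, 2004.

\bibitem[YZ]{YZ}A.~Yekutieli and J.~J.~Zhang, \emph{Rings with Auslander dualizing complexes}, J. Algebra \textbf{213} (1999).

\end{thebibliography}
\end{document}
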